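\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Gh}{\widehat\Gamma}

\title[Gluing formulas and integral periods]{Gluing formulas and integral periods for Tyurin degenerations beyond the toric case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

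\begin{abstract}
Doran, Kostiuk and You proved gluing formulas for the periods attached to a Tyurin degeneration of a toric complete intersection. We extend these formulas to complete intersections in arbitrary projective manifolds, with any number of blow-ups. We also prove them for every Tyurin degeneration of a Calabi-Yau threefold whose double $K3$ surface has Picard rank one and degree at least four. In this case the gluing determines all integral periods: modulo torsion, the $K$-group of the threefold, with its Euler form and central charges, is isomorphic to the third homology of the glued mirror, with its intersection form and periods.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Doran-Harder-Thompson conjecture}

A Tyurin degeneration of a Calabi-Yau manifold $X$ is a projective family over a smooth pointed curve, with smooth total space and general fiber $X$, whose special fiber is a reduced transverse union $X_1\cup_{X_0}X_2$. Here $X_1$ and $X_2$ are smooth, and $X_0$ is a smooth anticanonical divisor in both. Each pair $(X_a,X_0)$ is expected to be mirror to a Landau-Ginzburg (LG) model whose fibers are mirror to $X_0$. Doran, Harder and Thompson \cite{DHT} conjectured that the two LG models glue to a mirror $X^\vee$ of $X$, fibered over $\PP^1$.

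Doran, Kostiuk and You \cite{DKY} proved a version of this conjecture for periods, when $X$ is a toric complete intersection and the degeneration comes from refining a nef partition. They later treated higher rank LG models \cite{DKY2}, and Barrott-Doran \cite{BD} studied the conjecture through toric degenerations. An extension of the gluing formulas to the mirrors of the $K3$ fibered threefolds classified in \cite{DHNT} was announced in \cite{DKY}. Candidate mirrors were constructed in \cite{DHT} for mirror quartic fibers. Doran-Pioline-Schimannek \cite{DPS} constructed and tested two-parameter mirror pairs, including non-toric ones.

\subsection{The gluing formula}

We first remove the toric hypothesis from \cite[Theorems 1.1 and 1.2]{DKY} and allow an arbitrary sequence of blow-ups on each component. The symbol $\star_q$ denotes the Hadamard product in $q$.

\begin{theorem}[= Theorem \ref{thm:general}]\label{intro1}
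Let $Y$ be a smooth complete intersection of nef divisors in a projective manifold $S$. Let $s_1,s_2,g_1,\dots,g_m$ be sections of nef line bundles on $S$ that define a simple normal crossings divisor on $Y$, with $s_1s_2$ and $g_1\cdots g_m$ anticanonical on $Y$. For the Tyurin degenerations obtained in Section \ref{sec:setup} by resolving $s_1s_2=tg_1\cdots g_m$, the holomorphic periods and $I$-functions satisfy
\begin{equation}\label{eq:hadamard}
\begin{split}
f^{X}(q)\star_q f^{X_0}(q)&=\frac1{2\pi i}\oint f^{X_1}(q,y)\star_q f^{X_2}(q,y)\frac{dy}y,\\
I^{X}(q)\star_q I^{X_0}(q)&=\frac1{2\pi i}\oint I^{X_1}(q,y)\star_q I^{X_2}(q,y)\frac{dy}y.
\end{split}
\end{equation}
\end{theorem}

The next result assumes no ambient space. We say that a Tyurin degeneration of threefolds has \emph{rank one} if $X_0$ is a $K3$ surface and the images of $H^2(X_1,\Z)$ and $H^2(X_2,\Z)$ in $H^2(X_0,\Z)$ lie in $\Z h$, for a primitive ample class $h$. This is automatic if $X_0$ has Picard rank one. The \emph{degree} is $h^2=2N$.

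\begin{theorem}[= Theorem \ref{thm:rankone}]\label{intro2}
The formulas \eqref{eq:hadamard} hold for every Tyurin degeneration of rank one and degree at least four. The resulting explicit series $I^X$ determines the small $J$-function of $X$ on all of $H^2(X)$.
\end{theorem}

Up to reordering the blow-ups, these degenerations fall into $113$ numerical types, with $1\le h^{1,1}(X)\le 8$.

\subsection{Integral periods}

The first line of \eqref{eq:hadamard} computes the period of one cycle. The second line is an identity of series, and does not say which combinations of its components are periods of integral cycles. Our main result answers this question. Let $K(X)$ be the topological group $K^0(X)$ modulo torsion. Let $Z(E)$ be the central charge of $E\in K(X)$ defined by the Gamma class \cite{Ir09,KKP}; see \eqref{eq:Z}.

\begin{theorem}[= Theorem \ref{thm:lattice}]\label{intro3}
Let $X$ be as in Theorem \ref{intro2}. Let $X^\vee\to\PP^1$ be the $K3$ fibered Calabi-Yau threefold obtained by gluing the generalized functional invariants of the two LG models, with its holomorphic form $\Omega$. There is an isomorphism
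\[
K(X)\longrightarrow H_3(X^\vee,\Z)/\mathrm{torsion},\qquad E\mapsto\gamma_E,
\]
which takes the Euler form to the intersection form, up to an overall sign, and satisfies $Z(E)=\int_{\gamma_E}\Omega$.
\end{theorem}

In the proof we keep the integrand of the gluing formula and change the contour. A loop enclosing one singular fiber from each LG model gives $Z(\cO_X)$. The inputs are the Gamma conjecture for Fano threefolds of Picard rank one, proved by Golyshev-Zagier \cite{GZ}, and the Mellin transforms of Bloch-Vlasenko \cite{BV}. To obtain the whole lattice, we show that the type III fibers force every cycle to have an integral first Chern class.

For toric complete intersections, Iritani \cite{Ir11} expressed the central charges of ambient classes as periods; see also \cite{AGIS}. Theorem \ref{intro3} includes non-toric threefolds and identifies the full lattices on both sides. Our use of unimodularity follows \cite{Ir09}, and our use of piecewise linear asymptotics follows \cite{AGIS}.

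We do not treat all Tyurin degenerations. Degree two is excluded, as it is in the classification of \cite{DHNT}, and the integral statement is proved only for threefolds of rank one. Example \ref{ex:higher} shows that in higher rank the two components need not determine the same series $f^{X_0}$, so Theorem \ref{thm:rankone} does not extend verbatim.

\section{Preparation}

\subsection{$I$-functions}

For a divisor class $L$ and an integer $n$, put
\[
\{L\}_n=\frac{\Gamma(1+L+n)}{\Gamma(1+L)}.
\]
If $n<0$, then $1/\{L\}_n$ is divisible by $L$. For a curve class $d$ we write $\{L\}_d=\{L\}_{L\cdot d}$. The small $J$-function of a projective manifold $S$ is written $\sum_dJ^S_dq^{d+p}$, where $\log q\in H^2(S,\C)$ and $q^p=\exp(\log q)\in H^*(S)$. The point $qy^L$ is defined by $\log(qy^L)=\log q+L\log y$.

We suppress Givental's variable $z$ and the Novikov variables. A series is an \emph{$I$-function} of $X$ if, once they are restored, $-zI(-z)$ lies on the Lagrangian cone of $X$. For Calabi-Yau $X$, our $I$-functions are homogeneous of degree zero. This condition then says that $I/f=J^X(f_1/f)$, where $f$ and $f_1$ are the components of $I$ in $H^0$ and $H^2$.

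Toric bundles will always be associated with sums of line bundles. Let $\bar P\to S$ be a toric bundle with smooth projective fiber and toric divisors $U_j$. Let $X\subset\bar P$ be a smooth complete intersection of nef divisors $E_a$. By Brown's theorem \cite[Theorem 1]{Br} and quantum Lefschetz \cite{CG,CCIT,Co}, the series
\begin{equation}\label{eq:brown}
\sum_\beta J^S_d\,\frac{\prod_a\{E_a\}_\beta}{\prod_j\{U_j\}_\beta}\,q^{\beta+p}
\end{equation}
restricts to an $I$-function of $X$. Here $d$ is the image of $\beta$ in $S$.

We need a version with noncompact fiber. Let $P\to S$ be a toric bundle with smooth quasi-projective fiber. Let $X\subset P$ be a smooth complete intersection with equations
\[
\chi_{a,1}+\dots+\chi_{a,j_a}=\sigma_a\qquad(j_a\ge0),
\]
where $\sigma_a$ is a section of a nef line bundle $E_a$ on $S$, and the $\chi_{a,j}\colon P\to E_a$ are fiberwise monomials. Choose a smooth projective fiberwise toric compactification $\bar P$ on which all the maps $[1:\chi_{a,1}:\dots:\chi_{a,j_a}]$ are morphisms.

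\begin{proposition}\label{prop:open}
Suppose that the homogenized equations have no solution on $\bar P\setminus P$. Then \eqref{eq:brown} is an $I$-function of $X$, where $U_j$ runs over the toric divisors of $P$, and $\beta$ runs over the classes of degree zero on every component of $\bar P\setminus P$.
\end{proposition}

\begin{proof}
The $a$-th equation defines a divisor in the projective completion of $E_a^{\oplus j_a}$. Its class is the tautological class of the nef bundle $E_a\oplus\cO^{\oplus j_a}$. Its pullback to $\bar P$ is therefore nef, and differs from $E_a$ by a combination of the components $W$ of $\bar P\setminus P$. So \eqref{eq:brown} applies to $X\subset\bar P$.

Each $W$ restricts to zero on $X$. Hence the terms with some $W\cdot\beta<0$ vanish, and the series is defined over the subring of the Novikov ring where all $W\cdot\beta\ge0$. The equations of the cone of $X$ involve only classes of curves in $X$, and these have $W\cdot\beta=0$. The equations are therefore preserved by the homomorphism of this subring that kills the classes with some $W\cdot\beta>0$.
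\end{proof}

\subsection{Periods of Fano threefolds}\label{sec:fano}

Let $V$ be a Fano threefold with $\operatorname{Pic}V=\Z H$ and $-K_V=nH$, where $H$ is ample. Its \emph{level} is $N=nH^3/2$. The pair $(N,n)$ determines the deformation class of $V$. For $N\ge2$, the divisor $H$ is base point free, and $-K_V$ is very ample for general $V$ \cite{IP}. The possibilities are listed below, together with an operator $\cD=\sum_l\lambda^lQ_l(\theta)$, where $\theta=\lambda\partial_\lambda$.
{\small
\[
\begin{array}{c|c|l}
N&n&\cD\\\hline
2&1,2,4&\theta^3-8\lambda(2\theta+1)(4\theta+1)(4\theta+3)\\
3&1,2,3&\theta^3-6\lambda(2\theta+1)(3\theta+1)(3\theta+2)\\
4&1,2&\theta^3-8\lambda(2\theta+1)^3\\
5&1,2&\theta^3-2\lambda(2\theta+1)(11\theta^2+11\theta+3)-4\lambda^2(\theta+1)(2\theta+1)(2\theta+3)\\
6&1&\theta^3-\lambda(2\theta+1)(17\theta^2+17\theta+5)+\lambda^2(\theta+1)^3\\
7&1&\theta^3-\lambda(2\theta+1)(13\theta^2+13\theta+4)-3\lambda^2(\theta+1)(3\theta+2)(3\theta+4)\\
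8&1&\theta^3-4\lambda(2\theta+1)(3\theta^2+3\theta+1)+16\lambda^2(\theta+1)^3\\
9&1&\theta^3-3\lambda(2\theta+1)(3\theta^2+3\theta+1)-27\lambda^2(\theta+1)^3\\
11&1&\theta^3-2\lambda(2\theta+1)(5\theta^2+5\theta+2)+8\lambda^2(\theta+1)(7\theta^2+14\theta+8)\\
&&\qquad-22\lambda^3(\theta+1)(\theta+2)(2\theta+3)
\end{array}
\]
}
Note that $Q_l(-s)=-Q_l(s-l)$. The exponents of $\cD$ are $0,\frac12,1$ at each singular point in $\C^*$, and are positive at $\infty$. Let $\lambda_c>0$ be the singular point in $\C^*$ nearest to $0$. Define $a_0(\epsilon)=1$, $a_d(\epsilon)=0$ for $d<0$, and
\begin{equation}\label{eq:rec}
\sum_lQ_l(d-l+\epsilon)\,a_{d-l}(\epsilon)=0\qquad(d\ge1).
\end{equation}
Then $\Phi(\lambda,\epsilon)=\sum_d a_d(\epsilon)\lambda^{d+\epsilon}$ satisfies $\cD\Phi=\epsilon^3\lambda^\epsilon$. Put $f(\lambda)=\Phi(\lambda,0)$. The Gamma class is $\Gh_V=\prod\Gamma(1+\xi)$, the product being over the Chern roots $\xi$ of $TV$. We use the following results from \cite{Go,GZ}.

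\begin{enumerate}
\item[(F1)] We have $\sum_da_d(H)q^{d+H}/\{nH\}_{nd}=e^{cq}J^V(q)$, where $c=a_1(0)$ if $n=1$ and $c=0$ otherwise.
\item[(F2)] We have $\Phi\equiv fe^{2\pi i\tau\epsilon}\bmod\epsilon^3$ for a function $\tau$. In terms of $\tau$, the function $\lambda$ is a Hauptmodul for the Fricke group $\Gamma_0(N)^+$. The function $f$ is a modular form of weight two on $\Gamma_0(N)$, with $f(-1/N\tau)=-N\tau^2f(\tau)$.
\item[(F3)] The function $f$ is singular at $\lambda_c$, and $\Phi-\kappa(\epsilon)f$ is holomorphic there for a function $\kappa$ holomorphic near $0$. It satisfies $\kappa(H)=\Gh_V/\Gamma(1+nH)$ in $H^*(V)$.
\end{enumerate}
Statement (F3) is the Gamma conjecture for $V$, expressed through the Frobenius constants of $\cD$ as in \cite{BV}. Restricting it to an anticanonical $K3$ surface gives
\begin{equation}\label{eq:kappa2}
\kappa(\epsilon)=1-\tfrac{2\pi^2}{N}\epsilon^2+O(\epsilon^3).
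\end{equation}

\subsection{Generalized functional invariants}\label{sec:gfi}

Let $M_N=U\oplus E_8^{2}\oplus\langle-2N\rangle$, where $U$ is the hyperbolic plane. Its orthogonal complement $T_N$ in the $K3$ lattice has a basis $e_0,e_1,e_2$ whose only nonzero products are $e_0\cdot e_2=-1$ and $e_1^2=2N$. By \cite{Do,DHNT} and (F2), the $\lambda$-line carries a family of $M_N$-polarized $K3$ surfaces, with trivial monodromy on $M_N$. This family has a relative two-form $\omega$ whose periods on $e_0,e_1,e_2$ are
\[
f,\qquad 2Nf\tau,\qquad Nf\tau^2 .
\]

Every non-isotrivial $M_N$-polarized fibration over $\PP^1_y$ is birational to the pullback of this family by a rational function $\lambda(y)$, its \emph{generalized functional invariant}. Suppose that $\lambda(y)$ has $m$ distinct zeros, and that its poles are $0$ and $\infty$, with orders that occur as indices $n$ of level $N$. Suppose also that it is unramified over the singular points of $\cD$ in $\C^*$. By \cite{DHNT}, the pullback then has a smooth Calabi-Yau model $X^\vee$ with $h^{2,1}(X^\vee)=m$, whose fibers over the zeros of $\lambda$ are semistable of type III. The form
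\[
\Omega=\frac{dy}{2\pi i\,y}\wedge\omega
\]
is square integrable, by the exponents of $\cD$. It is therefore holomorphic on $X^\vee$.

\section{Tyurin degeneration of a threefold in $V_{22}\times\PP^1$}

We illustrate the results on one of the non-toric two-parameter cases; compare \cite{DPS}. Let $V_{22}$ be the Fano threefold of level $11$, and let $\sigma,g_1,g_2$ be general anticanonical sections. The hypersurface
\[
X=\{g_1w_0^2+\sigma w_0w_1+tg_2w_1^2=0\}\subset V_{22}\times\PP^1
\]
breaks into two components at $t=0$. After a small resolution of the total space, these are the blow-ups of $V_{22}$ along $\{\sigma=g_1=0\}$ and along $\{\sigma=g_2=0\}$.

Here $f=1+4\lambda+28\lambda^2+268\lambda^3+\cdots$. The functional invariants of the two LG models and of $X^\vee$ are
\[
\lambda_1=q\,\frac{1+x_1y}{y},\qquad\lambda_2=q(1+x_2y),\qquad\lambda=q\,\frac{(1+x_1y)(1+x_2y)}{y}.
\]
Integration over a circle centered at $0$ gives
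\[
\frac1{2\pi i}\oint f(\lambda)\frac{dy}y=\sum_{d_1,d_2\ge0}a_{d_1+d_2}(0)\binom{d_1+d_2}{d_1}^2(qx_1)^{d_1}(qx_2)^{d_2}.
\]
This is the central charge of a point. For positive parameters with $q$ small, the equation $\lambda(y)=\lambda_c$ has two positive roots, one from each LG model. We will show that the same integral over a loop enclosing these two roots is $Z(\cO_X)$. The lattices $K(X)$ and $H_3(X^\vee,\Z)/\mathrm{torsion}$, both of rank six, then turn out to coincide.

\section{Tyurin degeneration of complete intersections in projective manifolds}

\subsection{Set-up}\label{sec:setup}

Let $Y\subset S$ be a smooth complete intersection of nef divisors $\rho_l$; we allow $Y=S$. Let $L_1,L_2,G_1,\dots,G_m$ be nef line bundles on $S$ with
\[
L_1+L_2=G_1+\dots+G_m=-K_S-\textstyle\sum_l\rho_l .
\]
Choose sections $s_a$ of $L_a$ and $g_k$ of $G_k$ which define a simple normal crossings divisor on $Y$. Inside $Y$, put $V_1=\{s_2=0\}$, $V_2=\{s_1=0\}$, $X_0=V_1\cap V_2$ and $C_k=X_0\cap\{g_k=0\}$. Thus $-K_{V_a}=L_a$.

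Let $F_m$ be the quotient of
\[
\{(u,v)\in\C^m\times\C^m:\ (v_k,u_l)\ne(0,0)\text{ for }k<l\}
\]
by the torus $\{t_1\cdots t_m=1\}$, acting by $(t_ku_k,t_k^{-1}v_k)$. It is covered by the $m$ affine spaces $v_1=\dots=v_{k-1}=u_{k+1}=\dots=u_m=1$. The formulas
\begin{equation}\label{eq:X}
u_1\cdots u_m=s_1,\qquad v_1\cdots v_m=s_2,\qquad u_kv_k=g_k
\end{equation}
exhibit $F_m$ as a small projective resolution of $\{s_1s_2=g_1\cdots g_m\}\subset\C^{m+2}$. Read as equations in the associated $F_m$-bundle over $Y$, they define a modification of the corresponding hypersurface in $Y$.

Fix $0\le r\le m$, and apply this construction on $Y\times\mathbb A^1_t$ to the list $g_1,\dots,g_r,t,g_{r+1},\dots,g_m$. At a point of the hypersurface with $t=0$, the sections that vanish are part of a coordinate system, and those that are units can be absorbed into $t$. So the total space is smooth along $t=0$. If $u,v$ are the coordinates attached to $t$, the special fiber is $\{uv=0\}$. Its component $X_1=\{v=0\}$ is given by
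\begin{equation}\label{eq:X1}
s_2=0,\qquad u_1\cdots u_r\,u=s_1,\qquad u_kv_k=g_k\quad(k\le r).
\end{equation}
This is the successive blow-up of $V_1$ along $C_1,\dots,C_r$, each center being taken in the proper transform of $X_0$. In the same way, $X_2=\{u=0\}$ is the successive blow-up of $V_2$ along $C_m,\dots,C_{r+1}$.

We obtain a Tyurin degeneration. After absorbing $t$ into $g_1$, its smooth fiber $X$ is given by \eqref{eq:X}. The classes $A_k=[u_k=0]$ and $B_k=[v_k=0]$ on $X$ satisfy
\begin{equation}\label{eq:rel}
A_k+B_k=G_k,\qquad \textstyle\sum_k A_k=L_1,\qquad B_kA_l=0\quad(k<l).
\end{equation}

\subsection{Generalized functional invariants}

Introduce parameters $x_1,\dots,x_m$ and put
\[
\lambda_1=q\,y^{-L_1}\prod_{k\le r}(1+x_ky)^{G_k},\quad
\lambda_2=q\prod_{k>r}(1+x_ky)^{G_k},\quad
\lambda=q\,y^{-L_1}\prod_{k=1}^m(1+x_ky)^{G_k}.
\]
They satisfy the product relation $\lambda/q=(\lambda_1/q)(\lambda_2/q)$. The superpotentials of the two LG models are $y$ and $1/y$. As in \cite{DKY}, the parameter $q$ of the second model has been rescaled by a power of $y$.

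\subsection{Periods}

For a curve class $d$ on $S$ and integers $d_k$, define
\[
a_d=J^S_d\,\{L_1\}_d\{L_2\}_d\prod_l\{\rho_l\}_d,\qquad
b_k=\frac{\{G_k\}_d}{\{A_k\}_{d_k}\{B_k\}_{G_k\cdot d-d_k}},
\]
where $B_k=G_k-A_k$. If $S$ is toric, with toric divisors $D_j$, we may also use $\prod_j\{D_j\}_d^{-1}$ in place of $J^S_d$. Put
\begin{equation}\label{eq:series}
\begin{aligned}
I^{X_0}&=\sum_da_dq^{d+p},\\
I^{X_1}&=\sum_{d,d_1,\dots,d_r}a_dq^{d+p}\,y^{-L_1\cdot d-L_1}\prod_{k\le r}b_k\,(x_ky)^{d_k+A_k},\\
I^{X_2}&=\sum_{d,d_{r+1},\dots,d_m}a_dq^{d+p}\prod_{k>r}b_k\,(x_ky)^{d_k+A_k},\\
I^{X}&=\sum_{d}\ \sum_{d_1+\dots+d_m=L_1\cdot d}a_dq^{d+p}\prod_{k=1}^mb_k\,x_k^{d_k+A_k}.
\end{aligned}
\end{equation}
The holomorphic periods $f^{X_0},f^{X_1},f^{X_2},f^X$ are the components in $H^0$. The $H^0$-component of $b_k$ is $\binom{G_k\cdot d}{d_k}$. Hence $f^{X_a}=f^{X_0}(\lambda_a)$, and
\begin{equation}\label{eq:circle}
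f^X=\frac1{2\pi i}\oint f^{X_0}(\lambda)\frac{dy}{y}.
\end{equation}
The Hadamard product of two $I$-series multiplies their coefficients of $q^{d+p}$ in the ring $H^*(S)[[A_1,\dots,A_m]]/(\sum A_k-L_1)$. The integral in \eqref{eq:hadamard} extracts the constant term in $y$.

\begin{theorem}\label{thm:general}
\begin{enumerate}
\item[(a)] $I^X$ and $I^{X_0}$ are $I$-functions of $X$ and $X_0$. For $a=1,2$, the series $I^{X_a}$ is a regularized $I$-function of $(X_a,X_0)$: setting $y=1$ and dividing its term of class $\beta$ by $\{X_0\}_\beta$ gives an $I$-function of $X_a$.
\item[(b)] The gluing formulas \eqref{eq:hadamard} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:open} to \eqref{eq:X} together with the equations of $Y$. The map $F_m\to\C^{m+2}$ is proper, so at each boundary point one of the monomials in \eqref{eq:X} is infinite. Thus there are no solutions on the boundary. By the linear relations in \eqref{eq:rel}, the classes of degree zero on the boundary are the tuples $(d,d_1,\dots,d_m)$ with $\sum d_k=L_1\cdot d$. The resulting series is $I^X$.

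The same argument applies to \eqref{eq:X1}, where the fiber is the divisor $\{v_{r+1}=0\}$ in $F_{r+1}$. Its toric divisors are $A_k,B_k$ for $k\le r$, together with $\{u=0\}$, which cuts out $X_0$. This proves the claim for $X_1$, and $X_2$ is symmetric. For $X_0$ we use \eqref{eq:brown} on $S$ itself. The toric variant follows by regarding all these spaces as toric bundles over a point.

For (b), the relation $\sum A_k=L_1$ cancels the nilpotent exponents of $y$. The coefficient of $q^{d+p}$ in $I^{X_1}\star_qI^{X_2}$ is therefore
\[
a_d^2\sum_{d_1,\dots,d_m}y^{\sum d_k-L_1\cdot d}\prod_kb_k\,x_k^{d_k+A_k}.
\]
Its constant term in $y$ is the coefficient of $q^{d+p}$ in $I^X\star_qI^{X_0}$. Taking components in $H^0$ gives the formula for holomorphic periods.
\end{proof}

\begin{remark}
Take $S$ toric, $m=1$, $r=0$ and $x_1=1$. In the coordinate $y'=y/(1+y)$ we have $\lambda=q\,y'^{-L_1}(1-y')^{-L_2}$, which is the functional invariant of \cite[Section 5.3]{DKY}. This substitution adds a constant to the superpotential $1/y$. Both sides of \eqref{eq:hadamard} are then the same series as in \cite[Theorems 1.1 and 1.2]{DKY}.
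\end{remark}

\section{Tyurin degenerations of rank one}

\subsection{Set-up}

Fix a Tyurin degeneration of threefolds of rank one and degree $2N\ge4$.

\begin{proposition}\label{prop:class}
There are Fano threefolds $V_1,V_2$ of Picard rank one and level $N$, containing $X_0$ as an anticanonical divisor, and smooth curves $C_k\in|\mu_kh|$ on $X_0$, with the following properties. The threefold $X_1$ is the successive blow-up of $V_1$ along $C_1,\dots,C_r$, and $X_2$ is that of $V_2$ along $C_m,\dots,C_{r+1}$. The indices $n_a$ of $V_a$ satisfy $n_1+n_2=\mu_1+\dots+\mu_m$.
\end{proposition}

\begin{proof}
Since $-K_{X_a}=X_0$, there is an extremal contraction $\varphi\colon X_a\to W$, and $X_0$ is $\varphi$-ample. Suppose that $W$ is not a point. Then $\varphi(X_0)$ is not a point, so the pullback of an ample class restricts on $X_0$ to a positive multiple of $h$. Hence $\varphi|_{X_0}$ is finite, and the fibers of $\varphi$ have dimension at most one. By Mori's classification \cite{Mo}, $W$ is smooth, and $\varphi$ is a conic bundle or the blow-up of a smooth curve.

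In the first case, $X_0\to W$ is a double cover of a surface of Picard number one. It is ramified, because $W$ is not an Enriques surface. So $-K_W$ is ample and $W=\PP^2$. The pullback of a line lies in $\Z h$ and has square $2$, contradicting $N\ge2$.

In the second case, $X_0$ meets each exceptional line transversally in one point. It thus maps isomorphically onto an anticanonical divisor of $W$ containing the center. The center is cut out on $X_0$ by the exceptional divisor, so its class is a multiple of $h$. We can now repeat the argument with $W$.

The process ends with a Fano threefold $V_a$ of Picard rank one. By the Lefschetz theorem, the ample generator of $\operatorname{Pic}V_a$ restricts to $h$, so $V_a$ has level $N$. The last assertion says that the two normal bundles of $X_0$ are dual.
\end{proof}

We call $(N,n_1,n_2,\mu_1,\dots,\mu_m,r)$ the \emph{type}, and assume $n_1\ge n_2$. Ignoring $r$ and the order of the $\mu_k$, there are $50,33,10,10$ types for $N=2,3,4,5$, and two for each of the five other levels.

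Let $E_k$ be the total transform of the exceptional divisor over $C_k$. A class on $X_1\cup X_2$ is a pair of classes that agree on $X_0$. So $H^2(X_1\cup X_2,\Z)$ has the basis
\[
H=(H,H),\qquad A_k=(E_k,\mu_kH)\ \ (k\le r),\qquad A_k=(0,\mu_kH-E_k)\ \ (k>r).
\]
The collapsing map $X\to X_1\cup X_2$ has circle fibers over $X_0$, and $H^1(X_0,\Z)=0$. Its Leray sequence shows that $H^2(X,\Z)$ is the quotient of this group by the class $(-X_0,X_0)$. That is,
\begin{equation}\label{eq:H2}
H^2(X,\Z)=\langle H,A_1,\dots,A_m\rangle\big/\big(\textstyle\sum A_k-n_1H\big).
\end{equation}
Adding the contributions of the two components gives
\begin{equation}\label{eq:numbers}
H^3=2N\Big(\frac1{n_1}+\frac1{n_2}\Big),\qquad H^2A_k=\frac{2N\mu_k}{n_2}.
\end{equation}
Put $L_a=n_aH$, $G_k=\mu_kH$ and $B_k=G_k-A_k$. When the degeneration comes from Section \ref{sec:setup}, these classes agree with the ones defined there.

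\subsection{Gromov-Witten invariants}

\begin{lemma}\label{lem:type}
In terms of \eqref{eq:H2}, the cubic form, the rational Chern classes and the genus zero Gromov-Witten invariants of $X$ depend only on the type.
\end{lemma}

\begin{proof}
The threefolds $V_a$ of given level and index form a connected family. The choices of $X_0$ and of each $C_k$ form nonempty Zariski open subsets of projective spaces. Hence the type determines the deformation class of each pair $(X_a,X_0)$, together with the classes $H$ and $E_k$. This proves the claim for the cubic form. It also proves it for the Chern classes, because $TX$ specializes to $T_{X_a}(-\log X_0)$ on $X_a$.

The degeneration formula \cite{Li} computes the invariants of $X$ by contracting the relative invariants of the two pairs with the Poincar\'e pairing of $X_0$. By \eqref{eq:H2}, it distinguishes all curve classes of $X$ modulo torsion. Given two degenerations of the same type, deform the first pairs to one another, and separately the second pairs. The two resulting identifications of the groups $H^*(X_0,\C)$ differ by an element of $O(h^\perp)$. It therefore suffices to show that the relative invariants of $(X_2,X_0)$, as multilinear forms on $H^*(X_0,\C)$, are $O(h^\perp)$-invariant.

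They are invariant under the monodromy of the family of pairs. This contains the monodromy of a Lefschetz pencil in $|-K_{V_2}|$ for general $V_2$, because the spaces of choices of the $C_k$ are connected. The vanishing cohomology of the pencil is $h^\perp$. The monodromy acts absolutely irreducibly on it, and is either finite or Zariski dense in $O(h^\perp)$ \cite[\S4.4]{De}. If it were finite, its unique invariant quadratic form would be definite. But $h^\perp$ has signature $(2,19)$.
\end{proof}

\begin{theorem}\label{thm:rankone}
Consider any Tyurin degeneration of rank one and degree at least four. Define the series \eqref{eq:series} with $p=H$, $d\in\Z_{\ge0}$ and
\[
a_d=J^{V_1}_d\,\{n_1H\}_{n_1d}\in\Q[H]/(H^4).
\]
Then both conclusions of Theorem \ref{thm:general} hold. Moreover, \eqref{eq:rel} holds in $H^*(X,\Q)$, and
\begin{equation}\label{eq:gamma}
\Gh_X=\kappa(H)\prod_{k=1}^m\frac{\Gamma(1+A_k)\Gamma(1+B_k)}{\Gamma(1+G_k)}.
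\end{equation}
Every type occurs.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:type} and its proof, it suffices to construct one degeneration of each type and prove the assertions for it. By the table, either $(N,n_1,n_2)=(3,3,2)$ or $\nu=n_1/n_2$ is an integer. In the first case, apply Theorem \ref{thm:general} with $Y=S=\PP^4$.

In the second case, choose general sections $\sigma$ of $n_1H$ and $g_k$ of $\mu_kH$ on $V_1$. Let $Y$ be the total space of $n_2H$ over $V_1$. Let $s_2$ be its tautological section, and put $s_1=\sigma-s_2^\nu$. Then $\{s_1=0\}$ is a cyclic cover of $V_1$ branched along $X_0$. It is a Fano threefold of Picard rank one, level $N$ and index $n_2$.

Although $Y$ is not compact, the hypersurface $s_1s_2=tg_1\cdots g_m$ is finite over $V_1\times\mathbb A^1$. So Section \ref{sec:setup} produces a projective degeneration of the required type. Its smooth fiber is cut out in the $F_m$-bundle over $V_1$ by
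\[
u_1\cdots u_m+(v_1\cdots v_m)^\nu=\sigma,\qquad u_kv_k=g_k .
\]
Choose the compactification so that $\prod u_k$ and $\prod v_k$ also extend to maps to $\PP^1$-bundles. At a boundary point where all $u_kv_k$ are finite, one of these two products is infinite, and hence the other is zero. The first homogenized equation fails at such a point. Proposition \ref{prop:open} with $S=V_1$ now gives $I^X$.

The components are cut out over $V_1$ by their equations $u_kv_k=g_k$, together with $u_1\cdots u_ru=\sigma$ for $X_1$ and $(vv_{r+1}\cdots v_m)^\nu=\sigma$ for $X_2$. The same proposition gives $I^{X_1}$, $I^{X_2}$ and $I^{X_0}$. The proof of (b) is unchanged. In both cases \eqref{eq:gamma} follows from adjunction and (F3).
\end{proof}

\begin{lemma}\label{lem:shift}
$I^X$ remains an $I$-function of $X$ when $a_d$ is replaced by the coefficient $a_d(H)$ of Section \ref{sec:fano}.
\end{lemma}

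\begin{proof}
By (F1), nothing changes unless $n_1=n_2=1$. In that case, define $a^c_d$ and $I^c$ using $e^{cq}J^{V_1}$ in place of $J^{V_1}$. Then $\partial_ca_d^c=(H+d)a^c_{d-1}$. Put $w_k=qx_k$ and $\theta_k=w_k\partial_{w_k}$. Comparing coefficients gives
\[
\partial_cI^c=\begin{cases}(4\theta_1-2)\,w_1I^c&\text{if }\mu=(2),\\
(\theta_1+3\theta_2)\,w_1I^c+(3\theta_1+\theta_2)\,w_2I^c&\text{if }\mu=(1,1).\end{cases}
\]
The second line uses $(\alpha+\beta)^3=\alpha^2(\alpha+3\beta)+\beta^2(3\alpha+\beta)$, with $\alpha=A_1+d_1$ and $\beta=A_2+d_2$. These are first order equations whose coefficients vanish at $w=0$. So $I^c$ is obtained from $I^0$ by a change of variables and multiplication by an invertible scalar series.
\end{proof}

\begin{example}\label{ex:higher}
By (F1), the threefolds $V_1$ and $V_2$ above have the same regularized quantum period, up to the shift $J\mapsto e^{cq}J$. This can fail in higher rank. We use a $K3$ surface that lies in two different Fano threefolds, as in \cite{CS}.

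The sextic del Pezzo surface $R$ is a hyperplane section of the flag threefold, and also of $(\PP^1)^3$. Extend a smooth curve in $|-2K_R|$ to a smooth anticanonical divisor in each, and let $V_1,V_2$ be the double covers branched along these divisors. They are Fano threefolds containing the same anticanonical $K3$ surface, with the same normal bundle $h$. Blowing up $V_2$ along a smooth curve in $|2h|$ and smoothing the union \cite{KN} gives a Tyurin degeneration. Up to shifts, the regularized quantum periods of $V_1$ and $V_2$ are \cite{CCGK}
\begin{align*}
\sum_{j,k}\frac{(j+k)!\,(2j+2k)!}{j!^3k!^3}q^{j+k}&=1+4q+60q^2+\cdots,\\
\sum_{j,k,l}\frac{(2j+2k+2l)!}{j!^2k!^2l!^2}q^{j+k+l}&=1+6q+90q^2+\cdots.
\end{align*}
For a series $\sum a_dq^d$, the quantity $a_2-a_1^2$ is invariant under shifts. Here it equals $44$ and $54$ respectively.
\end{example}

\section{Integral periods}

\subsection{Set-up}

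Let $X$ be as in Theorem \ref{thm:rankone}. From now on we use $a_d=a_d(H)$, as Lemma \ref{lem:shift} permits. Then $f^{X_0}=f$, and
\[
\lambda=q\,\phi(y),\qquad\phi(y)=y^{-n_1}\prod_{k=1}^m(1+x_ky)^{\mu_k}.
\]
Put $z_0=qx_1^{n_1}(x_1/x_m)^{n_2}$ and $z_k=x_{k+1}/x_k$ for $1\le k<m$. Let $\cU$ be the convex set of $(\log q,\log x_1,\dots,\log x_m)$ on which all $|z_k|$ are less than a sufficiently small constant.

\begin{lemma}\label{lem:domain}
On $\cU$, the series $I^X$ is $q^H\prod x_k^{A_k}$ times a convergent power series in $z_0,\dots,z_{m-1}$ with constant term $1$. The finite critical values of $\lambda(y)$ are $O(z_0)$.
\end{lemma}

\begin{proof}
A term with $d_k>\mu_kd$ and $d_l<0$ for some $k<l$ is divisible by $B_kA_l$, and so vanishes. We discard these terms from now on. In any other term, for each $k$, either $d_l\ge0$ for all $l>k$, or $d_l\le\mu_ld$ for all $l\le k$. In both cases the exponent $n_2d+d_{k+1}+\dots+d_m$ of $z_k$ is nonnegative. The exponent of $z_0$ is $d$. The recurrence \eqref{eq:rec} gives $|a_d(\epsilon)|\le C^d$, and Stirling's formula gives $|b_k|\le C^{d+|d_k|}$. These bounds are uniform when $\epsilon,A_k,B_k$ are small complex numbers, and they imply convergence.

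Outside an annulus $C^{-1}|x_1|^{-1}\le|y|\le C|x_m|^{-1}$, the function $y\phi'/\phi$ is close to $-n_1$ or to $n_2$. So the finite critical values are attained in this annulus. We have $\lambda=O(z_0)$ on both boundary circles, and the maximum principle applies.
\end{proof}

Thus Section \ref{sec:gfi} applies at every point of $\cU$. Near a zero or pole of order $n$, the function $\lambda^{\pm1/n}$ is a local coordinate on $\PP^1_y$, and it can be chosen consistently over $\cU$. Using fixed local models in these coordinates, we obtain a smooth proper family of threefolds $X^\vee$ over $\cU$. The lattice $\Lambda=H_3(X^\vee,\Z)/\mathrm{torsion}$ is constant and unimodular, of rank $2m+2$.

Let $\alpha\mapsto\alpha^\vee$ act by $(-1)^j$ on $H^{2j}(X)$, and put $\operatorname{Ch}=\sum_j(2\pi i)^j\operatorname{ch}_j$. The central charge of $E\in K(X)$ is the function on $\cU$ given by
\begin{equation}\label{eq:Z}
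Z(E)=\frac1{(2\pi i)^3}\int_X\Gh_X^\vee\,\operatorname{Ch}(E)\,I^X.
\end{equation}
Up to a constant and the substitution $E\mapsto E^\vee$, the quotient $Z(E)/f^X$ is the quantum cohomology central charge of \cite{Ir09}, composed with the mirror map. Translating $H\log q+\sum A_k\log x_k$ by $2\pi i\,c_1(L)$ takes $Z(E)$ to $Z(E\otimes L)$. The even cohomology of $X$ is generated by $H^2$, so Lemma \ref{lem:domain} shows that $Z$ is injective on $K(X)\otimes\C$.

\subsection{The gluing formula for the structure sheaf}

The first step of the next proof is a case of the relation between Mellin transforms and Frobenius constants found in \cite{BV}. We write $[\epsilon^j]$ for the coefficient of $\epsilon^j$.

\begin{lemma}\label{lem:mellin}
The solution $\delta=(2\pi i)^2f\cdot(1+N\tau^2)$ of $\cD$ is $(\lambda_c-\lambda)^{1/2}$ times a function holomorphic at $\lambda_c$. The function
\[
\cM(\sigma)=\int_0^{\lambda_c}\delta(\lambda)\lambda^{-\sigma}\frac{d\lambda}\lambda\qquad(\operatorname{Re}\sigma<0)
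\]
extends meromorphically to $\C$, with poles only at the integers $d\ge0$. At these points,
\begin{equation}\label{eq:M}
\cM(d+\epsilon)=-2N\epsilon^{-3}\kappa(-\epsilon)\,a_d(\epsilon)+O(\epsilon).
\end{equation}
For each index $n$ of level $N$, it vanishes at the positive elements of $\frac1n\Z\setminus\Z$.
\end{lemma}

\begin{proof}
At first let $\delta$ denote any nonzero solution of exponent $\frac12$ at $\lambda_c$. The symmetry of the $Q_l$ gives the Lagrange identity $v\cD u+u\cD v=\theta[u,v]$, where $[u,v]$ is a bilinear differential expression with polynomial coefficients. If $u$ is holomorphic at $\lambda_c$, then $[u,\delta]$ is a Laurent series in odd powers of $(\lambda_c-\lambda)^{1/2}$ with bounded derivative. It therefore tends to $0$ at $\lambda_c$.

Integrate $\theta[\Phi(\lambda,s),\delta]=s^3\lambda^s\delta$ against $d\lambda/\lambda$, for small $s>0$. By (F3),
\[
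s^3\cM(-s)=\kappa(s)\,[f,\delta].
\]
The constant $[f,\delta]$ is nonzero, since $\cM\not\equiv0$. Normalize $\delta$ so that it equals $2N$. This proves \eqref{eq:M} for $d=0$. The polar part of $\cM$ at $0$ determines the leading terms of $\delta$ at $\lambda=0$, and shows that $\delta=2N[\epsilon^2]\,\kappa(-\epsilon)\Phi(\lambda,\epsilon)$. By (F2) and \eqref{eq:kappa2}, this is the solution in the statement.

Taking $u=\lambda^{-\sigma}$ in the Lagrange identity gives
\[
\sum_lQ_l(\sigma-l)\,\cM(\sigma-l)=0 .
\]
Since $Q_0(\sigma)=\sigma^3$, this yields the continuation and the location of the poles. The differences $\cM(d+\epsilon)-\cM(\epsilon)a_d(\epsilon)$ satisfy \eqref{eq:rec}. They vanish for $d=0$, and are holomorphic in $\epsilon$ for $d<0$. The table shows that $Q_l(d-l)=0$ for $1\le d<l$. By induction the differences are $O(\epsilon)$ for all $d\ge0$, which proves \eqref{eq:M}.

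For $N\le4$ the recurrence has two terms, and $Q_1(\sigma-1)=0$ for $\sigma\in\frac1n\Z\cap(0,1)$. For $N=5$ we have $Q_1(-\frac12)=Q_2(-\frac32)=Q_2(-\frac12)=0$, so $\cM(\frac12)=\cM(\frac32)=0$. In both cases the recurrence propagates these zeros. For $N\ge6$ we have $n=1$.
\end{proof}

For the next two lemmas, regard $L_1,G_1,\dots,G_m$ as independent small complex numbers. Put $L_2=\sum G_k-L_1$ and $\ell_k=L_1-G_1-\dots-G_k$, so that $\ell_0=L_1$ and $\ell_m=-L_2$. For a convergent power series $\alpha$ in the $A_l$ and $B_l$, let $\alpha|_k$ be its value at
\[
(A_l,B_l)=\begin{cases}(G_l,0)&l<k,\\(\ell_{k-1},-\ell_k)&l=k,\\(0,G_l)&l>k.\end{cases}
\]
These points satisfy \eqref{eq:rel}. Define
\[
\Loc(\alpha)=\sum_{k=1}^m\Big(\frac1{\ell_{k-1}}-\frac1{\ell_k}\Big)\alpha|_k .
\]

\begin{lemma}\label{lem:loc}
The function $L_1L_2\Loc(\alpha)$ is holomorphic near $0$. After the substitution $L_a=n_a\epsilon$, $G_k=\mu_k\epsilon$, every power series $\varphi$ satisfies
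\[
\int_X\varphi(H)\,\alpha=2N\,[\epsilon^2]\,\varphi(\epsilon)\Loc(\alpha).
\]
\end{lemma}

\begin{proof}
The relations \eqref{eq:rel} give $A_kA_l=G_kA_l$ for $k<l$, and $A_k^2=A_k(L_1-\sum_{l\ne k}A_l)$. So each homogeneous part of $\alpha$ reduces to a combination of $1,A_1,\dots,A_m$, with coefficients polynomial in $L_1$ and the $G_k$. Telescoping gives $\Loc(1)=1/L_1+1/L_2$ and $\Loc(A_k)=G_k/L_2$. Now compare with \eqref{eq:numbers}.
\end{proof}

\begin{lemma}\label{lem:beta}
Let $d\ge0$, and let the $x_k$ be positive with all $x_{k+1}/x_k$ small. The meromorphic continuation in the exponents of
\[
\int_0^\infty y^{-n_1d-L_1}\prod_k(1+x_ky)^{\mu_kd+G_k}\frac{dy}y
\]
is equal to
\[
-\Loc\Big(\sum_{d_1+\dots+d_m=n_1d}\ \prod_k\frac{\Gamma(1-A_k)\Gamma(1-B_k)}{\Gamma(1-G_k)}\,b_k\,x_k^{d_k+A_k}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that no $\ell_k$ or $G_k$ vanishes. Choose radii
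\[
0<R_0<1/x_1<R_1<\dots<1/x_m<R_m .
\]
Near $|y|=R_k$, the binomial series give an absolutely convergent expansion $\sum_{j\in\Z}c_jy^{j-\ell_k}$ of the integrand. Put $\Psi_k=\sum_jc_jR_k^{j-\ell_k}/(j-\ell_k)$. The continued integrals over $(0,R_0)$ and $(R_m,\infty)$ are $\Psi_0$ and $-\Psi_m$.

On $[R_{k-1},R_k]$, expand every factor except the $k$-th. For $l\ne k$, the expansion of the $l$-th factor is $\sum_{d_l}b_l\,(x_ly)^{d_l+A_l}|_k$. Each term then leaves an integral of $y^{-\alpha}(1+x_ky)^{\alpha+\beta}\,dy/y$, where $\alpha=d_k+\ell_{k-1}$ and $\beta=\mu_kd-d_k-\ell_k$. Over $(0,\infty)$, the continued value of this integral is
\[
x_k^\alpha\,\frac{\Gamma(-\alpha)\Gamma(-\beta)}{\Gamma(-\alpha-\beta)}
=-\Big(\frac1{\ell_{k-1}}-\frac1{\ell_k}\Big)\frac{\Gamma(1-A_k)\Gamma(1-B_k)}{\Gamma(1-G_k)}\,b_k\,x_k^{d_k+A_k}\Big|_k .
\]
The Gamma factors with $l\ne k$ equal $1$ at the $k$-th point. So these values add up to the $k$-th summand of the asserted formula.

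It remains to subtract the continued integrals over $(0,R_{k-1})$ and $(R_k,\infty)$. These are computed by expanding the $k$-th factor as well. Summed over all terms, they give $\Psi_{k-1}$ and $-\Psi_k$. The rearrangements are justified because the denominators are bounded away from zero. When all the intervals are added, the $\Psi_k$ cancel.
\end{proof}

Now take a real point of $\cU$. Since $\log\lambda$ is convex in $\log y$, the set $\{y>0:\lambda(y)\le\lambda_c\}$ is an interval $[y_-,y_+]$. By Lemma \ref{lem:mellin}, the monodromy at each endpoint is the reflection in $e_0+e_2$, which sends $e_0$ to $-e_2$. Let $\ell$ be a simple loop closely surrounding the interval. Transporting $e_0$ along $\ell$ gives a closed $3$-cycle $\Sigma$. We orient $\ell$ so that
\begin{equation}\label{eq:Sigma}
\int_\Sigma\Omega=\frac1{2\pi i}\oint_\ell f(\lambda)\frac{dy}y=-\frac1{2\pi i}\int_{y_-}^{y_+}f\cdot(1+N\tau^2)\frac{dy}y .
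\end{equation}

\begin{theorem}\label{thm:contour}
We have $\displaystyle Z(\cO_X)=\frac1{2\pi i}\oint_\ell f^{X_0}(\lambda)\frac{dy}y$.
\end{theorem}

\begin{proof}
Fix the $x_k$. Extend $\delta$ by zero beyond $\lambda_c$, and put $\Pi(q)=\int_0^\infty\delta(q\phi(y))\,dy/y$ for $q>0$. By \eqref{eq:Sigma}, we must show that $\Pi=-\int_X\Gh_X^\vee I^X$ for small $q$.

The function $\Pi$ is continuous, and vanishes for large $q$. For small $q$ it is a period of an algebraic family. By the regularity of the Gauss-Manin connection, it has a convergent expansion in terms $q^\alpha(\log q)^j$. This expansion is determined by the poles of the Mellin transform. By Fubini's theorem, for $\operatorname{Re}\sigma<0$,
\[
\int_0^\infty\Pi(q)\,q^{-\sigma}\frac{dq}q=\cM(\sigma)\cE(\sigma),\qquad\cE(\sigma)=\int_0^\infty\phi(y)^\sigma\frac{dy}y .
\]
Hence $\Pi=-\sum_\sigma\operatorname{Res}_\sigma\big(\cM\cE q^\sigma\big)$ for small $q$.

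Expanding $\phi^\sigma$ at $0$ and $\infty$ shows that $\cE$ has at most simple poles, located in $\frac1{n_1}\Z_{\ge0}\cup\frac1{n_2}\Z_{\ge0}$. By Lemma \ref{lem:mellin}, the nonintegral ones are cancelled by zeros of $\cM$. The error term in \eqref{eq:M} contributes no residue. Therefore
\[
\Pi=2N\sum_{d\ge0}[\epsilon^2]\ \kappa(-\epsilon)\,a_d(\epsilon)\,q^{d+\epsilon}\,\cE(d+\epsilon).
\]
Substitute Lemma \ref{lem:beta} for $\cE(d+\epsilon)$, and apply Lemma \ref{lem:loc}. By \eqref{eq:gamma}, the result is $-\int_X\Gh_X^\vee I^X$.
\end{proof}

\subsection{The lattice of periods}

Line bundles need not generate $K(X)$ over $\Z$, so Theorem \ref{thm:contour} does not by itself identify the lattices. The additional information comes from the type III fibers.

\begin{lemma}\label{lem:cusp}
Let $\mathcal Y$ be the part of $X^\vee$ over a small disk around a zero of $\lambda$ of order $\mu$. Let $F$ be a fiber over the boundary circle. If $v\in T_N\subset H_2(F,\Z)$ bounds in $\mathcal Y$, then $v\in\Z e_0+\Z\mu e_1$.
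\end{lemma}

\begin{proof}
We use two standard properties of type III degenerations \cite{FS}. First, $H_3(\mathcal Y,\Q)=0$. Second, the torus that vanishes at a triple point generates the lowest step of the integral weight filtration, which is $\Z e_0$. In particular $e_0$ bounds in $\mathcal Y$.

Let $c$ be a chain with boundary $v$. It has intersection number zero with every closed $3$-cycle in the interior of $\mathcal Y$. Applying this to the tube of $e_0$ over a smaller circle gives $v\cdot e_0=0$. Thus $v=\alpha e_0+\beta e_1$.

Since $H_2(F,\Z)$ is unimodular and $T_N$ is primitive, there is an integral class $\xi$ with $\xi\cdot e_0=0$ and $\xi\cdot e_1=1$. The monodromy is trivial on $M_N$, fixes $e_0$, and sends $e_1$ to $e_1+2N\mu e_0$. So it sends $\xi$ to $\xi+\mu e_0$. The tube of $\xi$ over the smaller circle can therefore be closed up by $\mu$ copies of a chain bounding $e_0$. Intersecting the resulting cycle with $c$ gives $\beta=\xi\cdot v\equiv0\pmod\mu$.
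\end{proof}

\begin{theorem}\label{thm:lattice}
There is an isomorphism $K(X)\to\Lambda$, $E\mapsto\gamma_E$, such that $Z(E)=\int_{\gamma_E}\Omega$ on $\cU$. It takes the Euler form $\chi$ to the intersection form, up to an overall sign.
\end{theorem}

\begin{proof}
\emph{Step 1: the rational isomorphism.} Let $L$ be a line bundle on $X$. Construct $\Sigma$ over the translate of the real locus by $-2\pi i\,c_1(L)$, and transport it over $\cU$. By Theorem \ref{thm:contour}, this gives a class $\Sigma_L\in\Lambda$ with period $Z(L)$. Line bundles span $K(X)_\Q$, which has dimension $2m+2=\operatorname{rank}\Lambda$, and $Z$ is injective. So matching periods with central charges defines an isomorphism $\Lambda_\Q\cong K(X)_\Q$. We use it to identify these spaces. Then $\Lambda$ contains all line bundles. Let $\mathbb T$ be the tube of $e_0$ over the circle $|y|=1/(2|x_1|)$. By \eqref{eq:circle}, it corresponds to the class of a point.

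\emph{Step 2: the pairings.} The cycles $\Sigma_L$ lie in the union of the smooth fibers of $X^\vee\to\PP^1$. This open set depends only on $q$ and the $x_k$, and not on their logarithms. Hence the intersection form is invariant under tensoring by line bundles.

Dually, identify $H^3(X^\vee,\C)$ with $H^{\mathrm{even}}(X,\C)$ so that $\Omega$ corresponds to $I^X$. The cup product becomes a skew form $(\ ,\ )$ for which multiplication by any divisor class is skew-adjoint. Thus $(\alpha,\beta)=(1,\alpha^\vee\beta)$. By skew symmetry, the functional $(1,\cdot)$ vanishes on $H^0\oplus H^4$. Griffiths transversality gives $(I^X,\partial I^X)=0$ for every coordinate derivative $\partial$ on $\cU$. Letting $z\to0$ shows that $(1,\cdot)$ also vanishes on $H^2$. So $(\alpha,\beta)$ is a constant multiple of $\int_X\alpha^\vee\beta$.

The Riemann-Roch theorem and the reflection formula for $\Gamma$ give
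\[
\int_X\big(\Gh_X^\vee\operatorname{Ch}E\big)^\vee\,\Gh_X^\vee\operatorname{Ch}E'=(2\pi i)^3\chi(E,E').
\]
The intersection form is therefore a multiple of $\chi$. The circle defining $\mathbb T$ crosses $\ell$ twice, and at the crossings $\Sigma$ has fiber classes $e_0$ and $-e_2$. Hence $\Sigma\cdot\mathbb T=\pm1$, and the multiple is $\pm1$.

\emph{Step 3: every $\gamma\in\Lambda$ has integral rank and first Chern class.} The rank is $\pm\gamma\cdot\mathbb T$, which is an integer. Subtracting a multiple of $\Sigma$, we may assume that it is zero.

Let $q=\varepsilon^{\alpha_0}$ and $x_k=\varepsilon^{\alpha_k}$, where $\alpha_1<\dots<\alpha_m$, the exponent $\alpha_0$ is large, and $\varepsilon\to0^+$. Put
\[
t=\frac{\log\varepsilon}{2\pi i},\qquad D=\alpha_0H+\sum_k\alpha_kA_k,\qquad
\psi(w)=\alpha_0+n_1w+\sum_k\mu_k\min(0,\alpha_k-w).
\]
For $y=\varepsilon^{-w}$ we have $\log\lambda=\psi(w)\log\varepsilon+O(1)$ and $dy/(2\pi iy)=-t\,dw$. Write $\psi_+=\max(\psi,0)$. Comparing the terms of order $t^3$ in Theorem \ref{thm:contour} and \eqref{eq:Sigma} gives $D^3/6=N\int\psi_+^2\,dw$. Differentiating with respect to $\alpha_0$ and $\alpha_k$ gives
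\begin{equation}\label{eq:trop}
\tfrac12HD^2=2N\int_{\mathbb R}\psi_+\,dw,\qquad\tfrac12A_kD^2=2N\mu_k\int_{\alpha_k}^\infty\psi_+\,dw .
\end{equation}

Fix a small $\eta>0$. By Lemma \ref{lem:domain}, the set $\{|\lambda|\ge\eta\}$ consists of two disks $\Delta_0\ni0$ and $\Delta_\infty\ni\infty$. Join them by a segment of the positive real axis. Take a small disk $\Delta_k$ around each zero $-1/x_k$, and join it to the segment along the upper half of the circle $|y|=1/x_k$. The complement of this tree of disks is a disk over which all fibers are smooth.

Since $K3$ surfaces have $H_1=0$, the class $\gamma$ is represented over the tree. By Mayer-Vietoris, it is a sum of chains over the disks and cylinders over the edges, up to chains contained in single fibers. The fiber classes of the cylinders are balanced at each vertex. A fiber class that bounds over a disk is orthogonal to $M_N$, because the classes of $M_N$ extend rationally to $X^\vee$. So all the fiber classes lie in $T_N$.

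By Lemma \ref{lem:cusp}, the class on the $k$-th arc lies in $\Z e_0+\Z\mu_ke_1$. Along the segment, the coefficient of $e_2$ is therefore constant, and it equals $\pm\gamma\cdot\mathbb T=0$. The coefficient of $e_1$ along the segment has the form
\[
\beta(w)=\beta_0+\sum_{k\ge1:\ \alpha_k<w}\mu_k\beta_k,\qquad\beta_0,\dots,\beta_m\in\Z.
\]
These integers can be taken independent of $\varepsilon$ and the $\alpha_k$, since the tree varies continuously.

We now estimate the pieces of $\int_\gamma\Omega$.
\begin{itemize}
\item In the coordinate $W=\lambda^{-1/n_1}$, the part of $X^\vee$ over $\Delta_0$ is a fixed manifold. On it, $\Omega$ is a fixed form multiplied by $d\log y/d\log W$, which tends uniformly to $1$. So $\Delta_0$ contributes $O(1)$, and the same holds for $\Delta_\infty$.
\item The class on the $k$-th arc is the variation of a rational class under the local monodromy. Since $H_3(\mathcal Y,\Q)=0$, the chain over $\Delta_k$ may be replaced by the tube of that class. The period of this tube tends to zero as $\Delta_k$ shrinks. What remains is a convergent integral over the half circle of a combination of $f$ and $f\tau$. It is $O(t)$.
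\item The segment contributes $-2Nt^2\int\beta(w)\psi_+(w)\,dw+O(t)$.
\end{itemize}
On the other hand, $Z(\gamma)=\frac12t^2\,c_1(\gamma)D^2+O(t)$. By \eqref{eq:trop},
\[
\Big(c_1(\gamma)+\beta_0H+\sum_k\beta_kA_k\Big)D^2=0
\]
for all $D$ in an open subset of $H^2(X,\mathbb R)$. The squares of these classes span $H^4(X,\mathbb R)$. Hence $c_1(\gamma)=-\beta_0H-\sum\beta_kA_k$, which is integral.

\emph{Step 4: conclusion.} Let $\gamma\in\Lambda$ and $E\in K(X)$. By Step 3 we can write $\gamma=\gamma'+\gamma''$ and $E=E'+E''$, where $\gamma',E'$ are integral combinations of line bundles, and $\gamma'',E''$ have rank and first Chern class zero. Then $\chi(\gamma'',E'')=0$ for degree reasons, so
\[
\chi(\gamma,E)=\chi(\gamma,E')+\chi(\gamma',E'').
\]
The first term pairs two elements of $\Lambda$, and the second pairs two elements of $K(X)$. Both are integers. The Euler form on $K(X)$ is unimodular, by Poincar\'e duality in $K$-theory. Therefore $\gamma\in K(X)$. Thus $\Lambda\subset K(X)$, and since $\Lambda$ is also unimodular, the two lattices are equal.
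\end{proof}

\begin{remark}
The class of $\Omega$ and its derivatives generate the Hodge filtration of $H^3(X^\vee)$. So Theorem \ref{thm:lattice} identifies the polarized integral variation of Hodge structure of the glued family with the $A$-model variation of $X$, equipped with its Gamma lattice.
\end{remark}

\end{document}
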